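# A short proof of Chen's convergence theorem for the Vafa–Witten equations on Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** X. Chen proved that the normalized Higgs fields of an unbounded sequence of Vafa–Witten solutions on a compact Kähler manifold are asymptotic to the tautological section of the limiting spectral cover. His proof extends the Simpson–Mochizuki estimates to higher dimensions. We give a proof without those estimates. Its analytic part consists of the Bochner formula and the mean value inequality, each used twice, and the spectral theorem for normal matrices. The same proof covers non-reduced spectral covers, for which the original statement is empty.

## 1. Introduction

### Setting

Let $(X,\omega)$ be a compact connected Kähler manifold and $E$ a Hermitian vector bundle of rank $r$. Fix any Hermitian metric on $K=K_X$, with its Chern connection. Endomorphisms carry the norm $|a|^2=\operatorname{tr}(aa^*)$.

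The Vafa–Witten equations for a unitary connection $A$ and a section $\phi$ of $\operatorname{End}E\otimes K$ are
$$
F_A^{0,2}=0,\qquad \bar\partial_A\phi=0,\qquad \sqrt{-1}\Lambda F_A+w\,[\phi,\phi^*]=\mu\,\mathrm{id}. \tag{1}
$$
Here $\mu$ is a constant, and $[\phi,\phi^*]=[M,M^*]$ when $\phi=M\otimes e$ with $|e|=1$. The fixed positive function $w=|e|_\omega^2$ equals $1$ if the metric on $K$ is induced by $\omega$. We allow other metrics because [1] also uses an auxiliary one.

Let $\chi=\lambda^r+b_1\lambda^{r-1}+\dots+b_r$ with $b_k\in H^0(X,K^{k})$. Its roots over $x$ lie in $K_x$. Let $N$ be the largest number of distinct roots over a point. Let $Z$ be the set of points with fewer than $N$ distinct roots, and put $U=X\setminus Z$.

The set $Z$ is the zero set of a holomorphic section $D\not\equiv0$ of a power of $K$. Locally on $U$, the distinct roots are holomorphic sections $\lambda_1,\dots,\lambda_N$ of $K$ with constant multiplicities $m_1,\dots,m_N$. For $N=r$ this is familiar, and $D$ is the discriminant. The general case is checked at the end of §2.

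Let $V\to U$ be the bundle with one summand $K$ for each distinct root. Give it the direct sum connection, and define a metric and a tautological section by
$$
|(\xi_1,\dots,\xi_N)|^2=\sum_k m_k|\xi_k|^2,\qquad \tau=(\lambda_1,\dots,\lambda_N).
$$
If $N=r$, then $Z$, $V$, $\tau$ are the objects $\Delta_b$, $\pi_*\mathcal K^b$, $\tau_b$ of [1].

**Theorem.** *Let $(A_i,\phi_i)$ solve (1) with $t_i=\|\phi_i\|_{L^2}\to\infty$, and put $\rho_i=\phi_i/t_i$. After passing to a subsequence, the following hold.*

*(a) The polynomials $\det(\lambda-\rho_i)$ converge to a polynomial $\chi\ne\lambda^r$.*

*(b) Let $U,V,\tau$ be attached to $\chi$. There are smooth isometric embeddings $\sigma_i:V\to(\operatorname{End}E\otimes K)|_U$ such that, for every compact $Y\subset U$,*
$$
\|\sigma_i\tau-\rho_i\|_{C^0(Y)}+\|\nabla_{A_i}\sigma_i\|_{L^2(Y)}+\|\nabla_{A_i}(\sigma_i\tau-\rho_i)\|_{L^2(Y)}\longrightarrow0. \tag{2}
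$$
*Each $\sigma_i$ has the form $\xi\mapsto\sum_kq_k\otimes\xi_k$, where the $q_k$ are mutually orthogonal Hermitian projections of ranks $m_k$.*

### Previous results

The case $N=r$ is Chen's main theorem [1, Theorem 1.8]. If $N<r$, his discriminant locus is all of $X$ and his statement is empty.

For $\mathrm{SU}(2)$, Taubes [11] had proved such a convergence result on arbitrary closed four-manifolds. Tanaka [10] showed that Taubes' singular set is analytic on Kähler surfaces. On Riemann surfaces, finer asymptotics are due to Mazzeo–Swoboda–Weiss–Witt [6] and Mochizuki [7]. Sagman–Smillie [8] treat Higgs fields on Riemann surfaces without assuming distinct eigenvalues. He [3] proved an analogue for the Hitchin–Simpson equations on Kähler manifolds, assuming generically distinct limiting eigenvalues.

The simplest proof of Chen's theorem that I know of is his own. It follows Simpson [9] and Mochizuki [7], and uses matrix inequalities and two barrier arguments to show that the eigenlines become orthogonal exponentially fast.

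### What is new

The main contribution is the proof. For an idempotent $p$,
$$
\tfrac12|p-p^*|^2=|p|^2-\operatorname{rank}p. \tag{3}
$$
If $p$ is a spectral projection of the Higgs field, the right side is subharmonic. The left side tends to zero almost everywhere, because $\rho_i$ becomes normal almost everywhere. For bounded nonnegative subharmonic functions, this forces locally uniform convergence to zero, and it forces the Laplacians to tend to zero in $L^1_{\rm loc}$. Here the Laplacian dominates $|\nabla p|^2$, so both kinds of convergence in (2) follow together.

The argument needs no decay rate, and it never uses simplicity of the eigenvalues. It therefore also gives the case $N<r$, which to my knowledge is new for $\dim_{\mathbb C}X\ge2$. Section 5 compares the two proofs and credits the shared ingredients.

## 2. Standard facts

Write $\Delta=\sqrt{-1}\Lambda\partial\bar\partial=-\frac12d^*d$ on functions.

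**Lemma 1 (Bochner formula).** *Let $(A,\phi)$ solve (1), with $\phi=M\otimes e$ and $|e|=1$. Let $s$ be a local holomorphic section of $\operatorname{End}E$ or of $\operatorname{End}E\otimes K$ that commutes with $\phi$. Then*
$$
\Delta|s|^2=|\nabla_As|^2+w\,|[M^*,s]|^2-\kappa|s|^2,
$$
*where $\kappa=0$ in the first case and $\kappa=\sqrt{-1}\Lambda F_K$ in the second.*

*Proof.* A holomorphic section of a Hermitian holomorphic bundle with curvature $F$ satisfies
$$
\Delta|s|^2=|\nabla s|^2-\langle\sqrt{-1}\Lambda F\,s,s\rangle
$$
[4, Ch. III, §1]. By (1), in our case $\sqrt{-1}\Lambda F\,s=-w[[M,M^*],s]+\kappa s$. Since $[M,s]=0$, the Jacobi identity gives $[[M,M^*],s]=[M,[M^*,s]]$. Finally, $\operatorname{ad}M^*$ is the adjoint of $\operatorname{ad}M$. ∎

From now on $c=\sup_X|\Lambda F_K|$.

**Lemma 2 (mean value inequality).** *Let $Y\subset W\subset X$, with $Y$ compact and $W$ open. There is a constant $C$ such that all smooth functions $u,g\ge0$ on $W$ with $\Delta u\ge g-cu$ satisfy*
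$$
\sup_Yu+\int_Yg\le C\int_Wu .
$$

*Proof.* The bound on $\sup_Yu$ is the usual mean value inequality for nonnegative solutions of the scalar inequality $(\Delta+c)u\ge0$ [2, Theorem 9.20, with $p=1$]. For the other term, fix $0\le\eta\in C_c^\infty(W)$ equal to $1$ on $Y$. Then
$$
\int_Yg\le\int_W\eta\,(\Delta u+cu)=\int_Wu\,(\Delta\eta+c\eta).\qquad∎
$$

**Multiple roots.** This paragraph is needed only when $N<r$. List the roots of $\chi$ with repetition as $\alpha_1,\dots,\alpha_r$, and set
$$
D=\sum_{|I|=N}\ \prod_{a<b,\ a,b\in I}(\alpha_a-\alpha_b)^2 .
$$
This is symmetric in the roots, so it is a holomorphic section of $K^{N(N-1)}$. It vanishes on $Z$, and on $U$ it equals $m_1\cdots m_N\prod_{k<l}(\lambda_k-\lambda_l)^2\neq0$.

Near a point of $U$ no root can split, because $N$ is maximal. So the $\lambda_k$ are continuous and the $m_k$ are locally constant. Each $\lambda_k$ is a simple root of $\partial_\lambda^{m_k-1}\chi$, and hence is holomorphic.

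## 3. Proof of the theorem

We write $\nabla$ for the connections induced by $A_i$. Constants are independent of $i$.

### Step 1. The Higgs fields become normal almost everywhere

Lemma 1 with $s=\rho_i$ gives
$$
\Delta|\rho_i|^2\ge w\,t_i^2\,|[\rho_i,\rho_i^*]|^2-c|\rho_i|^2 .
$$
Since $\|\rho_i\|_{L^2}=1$, Lemma 2 with $Y=W=X$ gives
$$
\sup_X|\rho_i|\le C,\qquad \|[\rho_i,\rho_i^*]\|_{L^2}\le C/t_i. \tag{4}
$$

The coefficients of $\det(\lambda-\rho_i)$ are therefore uniformly bounded holomorphic sections of fixed line bundles. By Montel's theorem, a subsequence of these polynomials converges smoothly to some $\chi$. By (4), along a further subsequence $[\rho_i,\rho_i^*]\to0$ almost everywhere. Thus:

$(*)$ *For almost every $x$, each limit point of the bounded sequence $\rho_i(x)$ is normal and has characteristic polynomial $\chi(x)$.*

A normal nilpotent matrix is zero. So if $\chi=\lambda^r$, then $\rho_i\to0$ almost everywhere. By bounded convergence this contradicts $\|\rho_i\|_{L^2}=1$, which proves (a).

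### Step 2. The spectral projections become Hermitian and parallel

Fix a compact set $Y$ and an open set $W$ with $Y\subset W\Subset U$. Choose $\delta>0$ so that distinct roots of $\chi$ are at least $4\delta$ apart over $W$. For large $i$ and all $x\in W$, exactly $m_k$ eigenvalues of $\rho_i(x)$ lie within $\delta$ of $\lambda_k(x)$. The spectral projection for this group of eigenvalues is
$$
p_k(x)=\frac1{2\pi\sqrt{-1}}\oint_{|\zeta-\lambda_k(x)|=2\delta}(\zeta-\rho_i(x))^{-1}\,d\zeta, \tag{5}
$$
where the circle lies in $K_x$. We suppress the dependence on $i$. As usual,
$$
p_kp_l=\delta_{kl}\,p_k,\qquad \sum_kp_k=1,\qquad \operatorname{rank}p_k=m_k,\qquad [p_k,\rho_i]=0 .
$$

In a holomorphic trivialization of $K$ the contour can be taken locally independent of $x$, so $p_k$ is $\bar\partial_{A_i}$-holomorphic. On the circle in (5) we have $|\det(\zeta-\rho_i)|\ge\delta^r$, so Cramer's rule and (4) give $|p_k|\le C$.

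The remainder
$$
s=\rho_i-\sum_kp_k\otimes\lambda_k
$$
is also holomorphic and uniformly bounded, and it commutes with $\rho_i$. Define
$$
u_i=\tfrac12\sum_k|p_k-p_k^*|^2+|s|^2=\sum_k|p_k|^2-r+|s|^2 .
$$
The second equality is (3), which follows by expanding the square and using $\operatorname{tr}p^2=\operatorname{rank}p$. The function $u_i$ does not depend on the local numbering of the roots, so it is defined on all of $W$.

Applying Lemma 1 to the second expression, and using $|s|^2\le u_i$, we get
$$
\Delta u_i\ge\sum_k|\nabla p_k|^2+|\nabla s|^2-c\,u_i. \tag{6}
$$

The first expression shows that $u_i\to0$ almost everywhere. Indeed, take $x\in W$ as in $(*)$. Every subsequence has a further subsequence along which $\rho_i(x)$ converges to a normal $T$ with eigenvalues $\lambda_k(x)$. Along it, by (5), the $p_k(x)$ converge to the spectral projections $\Pi_k$ of $T$. The spectral theorem says that
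$$
\Pi_k^*=\Pi_k,\qquad T=\sum_k\Pi_k\otimes\lambda_k(x).
$$
So $u_i(x)\to0$ along this further subsequence, and hence along the whole sequence.

The $u_i$ are uniformly bounded, so $\int_Wu_i\to0$. Lemma 2 and (6) now give
$$
p_k-p_k^*,\ s\longrightarrow0\ \text{ in }C^0(Y),\qquad \nabla p_k,\ \nabla s\longrightarrow0\ \text{ in }L^2(Y). \tag{7}
$$

This completes the analysis: the maps $\xi\mapsto\sum_kp_k\otimes\xi_k$ already satisfy (2). It remains to make them exactly isometric and to extend them to $U$.

### Step 3. Exact isometries

We use the classical unitarization trick. The endomorphism $h=\sum_kp_k^*p_k$ is positive definite, and $hp_k=p_k^*p_k$. Hence
$$
q_k:=h^{1/2}p_kh^{-1/2}=h^{-1/2}p_k^*p_k\,h^{-1/2}
$$
are mutually orthogonal Hermitian projections of ranks $m_k$. So $\sigma_i(\xi)=\sum_kq_k\otimes\xi_k$ is an isometric embedding over $W$. It does not depend on the numbering of the roots.

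To prove (2), split $Y$ into finitely many compact pieces near each of which the roots can be numbered. On each piece put $\|a\|=\sup|a|+\|\nabla a\|_{L^2}$. Then $\|ab\|\le\|a\|\,\|b\|$ and $\|a^*\|=\|a\|$.

By (7), $\|p_k\|\le C$ and $\|p_k^*-p_k\|\to0$. Since
$$
h-1=\sum_k(p_k^*-p_k)\,p_k,
$$
we get $\|h-1\|\to0$. The binomial series gives $\|h^{\pm1/2}-1\|\le\sum_{j\ge1}\|h-1\|^j\to0$, and so $\|q_k-p_k\|\to0$. Now (2) follows from (7) and the identities
$$
(\nabla\sigma_i)(\xi)=\sum_k\nabla q_k\otimes\xi_k,\qquad \sigma_i\tau-\rho_i=\sum_k(q_k-p_k)\otimes\lambda_k-s .
$$

### Step 4. Extension to $U$

This step is topological. If $Z=\emptyset$, take $Y=W=X$ above. Otherwise put $f=|D|^2$.

We use Łojasiewicz's gradient inequality [5]: near a zero of a real-analytic function $G$, one has $|dG|\ge c'|G|^\theta$ for some $c'>0$ and $\theta<1$. Near a point of $Z$, write $f=Ge^{-\psi}$ with $G$ real-analytic and $\psi$ smooth. A critical point of $f$ satisfies $dG=G\,d\psi$, which contradicts the inequality when $G$ is small and positive. By compactness, $f$ has no critical points in $\{0<f<\varepsilon\}$ for some $\varepsilon>0$.

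Put $Y_j=\{f\ge1/j\}$ for $j>1/\varepsilon$. Choose a smooth function $\beta$ with $\beta(t)=t$ for $t\ge1/j$ and $\frac1{2j}\le\beta(t)\le\frac1j$ for $t\le1/j$. Move each $x\in U\setminus Y_j$ along its gradient line of $f$ to the level $\beta(f(x))$. This defines a smooth map $R:U\to Y_{2j}$ that is the identity on $Y_j$.

For large $i$, Steps 2 and 3 give $\sigma_i$ on a neighbourhood of $Y_{2j}$. Let $\sigma_i^j(x)$ be the parallel transport of $\sigma_i(R(x))$ back to $x$ along the gradient line. The connections are unitary, so $\sigma_i^j$ is a smooth isometric embedding over all of $U$, again of the form stated in (b). It equals $\sigma_i$ on $Y_j$.

Finally, choose a strictly increasing sequence $i_j$ such that, for $i\ge i_j$, the map $\sigma_i^j$ is defined and the left side of (2) for $\sigma_i^j$ on $Y_j$ is at most $1/j$. Use $\sigma_i^j$ for $i_j\le i<i_{j+1}$. Every compact subset of $U$ lies in $Y_j$ for all large $j$, so (b) follows. ∎

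## 4. Two consequences

The first is Chen's rank two theorem [1, Theorem 1.6], due to Taubes [11] for $\mathrm{SU}(2)$ on Kähler surfaces. In this statement we halve the inner product on $\operatorname{End}E$, so that $\operatorname{diag}(1,-1)$ has length one.

**Corollary 3.** *In the theorem, suppose $r=2$ and $\operatorname{tr}\phi_i=0$. Then $\chi=\lambda^2+b$ with $b\not\equiv0$, and $Z=b^{-1}(0)$. Let $L\to U$ be the flat line bundle associated with the double cover $\lambda^2=-b$, and let $\nu=\sqrt{-b}\in H^0(U,L\otimes K)$. The function $|\nu|=|b|^{1/2}$ is Hölder continuous on $X$. There are isometric embeddings $\sigma_i:L\to\operatorname{End}E|_U$ such that*
$$
\rho_i-\sigma_i\nu\to0\ \text{ in }C^0_{\rm loc}(U),\qquad \nabla\sigma_i,\ \nabla(\rho_i-\sigma_i\nu)\to0\ \text{ in }L^2_{\rm loc}(U).
$$

*Proof.* Part (a) gives $b\not\equiv0$. The elements $(\xi,-\xi)$ form a parallel subbundle $L\otimes K\subset V$, and $\tau$ is its section $\nu$. Restrict the embeddings of the theorem to this subbundle and tensor with $K^{-1}$. The resulting maps send a local parallel unit frame of $L$ to $q_1-q_2$. ∎

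The second is the a priori bound for solutions with bounded spectral covers. Chen combines this bound with the compactness theory of Uhlenbeck, Tian and Bando–Siu to obtain [1, Theorem 1.4]; we leave that deduction unchanged.

**Corollary 4.** *Let $b_k(\phi)$ be the coefficients of $\det(\lambda-\phi)$. There is a constant $C$ such that every solution of (1) on $E$ satisfies*
$$
\|\phi\|_{C^0}\le C\big(1+\max_k\|b_k(\phi)\|_{C^0}^{1/k}\big).
$$

*Proof.* The proof of (4) gives $\|\phi\|_{C^0}\le C\|\phi\|_{L^2}$ for every solution. If the corollary failed, there would be solutions with $t_i\to\infty$ and $b_k(\rho_i)=t_i^{-k}b_k(\phi_i)\to0$ for all $k$. This contradicts (a). ∎

## 5. Comparison with the original proof

Several ingredients are shared with earlier work, and all were derived above from the general facts quoted from [2, 4, 5].

- The computation in Lemma 1 goes back to Simpson [9]. It appears for $\log|s|^2$ in [7] and in [1, Lemma 4.4].
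- The bounds (4) are in [1, §3]. Taking limits of invariant polynomials is done in [10, 3, 1].
- The contour bound on $p_k$ is in [7] and [1, Lemma 4.3].
- The idea of extending by a retraction is in [1].

The remaining estimates in Chen's proof are removed, or replaced by the short argument for $u_i$ in Step 2.

| Ingredient of [1] | Here |
|---|---|
| Inequalities bounding a matrix by its eigenvalues and $[M,M^*]$ (Lemma 2.2) | The spectral theorem |
| Barrier argument for the local bound on $\phi$, and the resulting bound on $\Lambda F_A$ (Proposition 4.1, Corollary 4.2) | Not needed |
| Mochizuki's lower bound for $[M^*,p]$ in terms of the spectral gap, quoted from [7] | Not needed |
| Second barrier argument, giving exponential decay (Proposition 4.5) | Bounded convergence and Lemma 2 |
| Separate gradient estimates for holomorphic and orthogonal projections (Proposition 4.6, Corollary 4.7) | The same application of Lemma 2 |

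In [1] a decay rate is needed because the gradient estimate bounds $\Lambda F_{A_i}$ in absolute value, by a multiple of $t_i^2$. In (6) the contribution of $F_{A_i}$ has a favourable sign and is dropped. Our argument does not reproduce the intermediate exponential estimates of [1, §4], and the theorem asserts no rate.

Step 3 is not an extra cost of this method. The embeddings written down in [1] are built from orthogonal projections onto eigenlines. Those lines need not be mutually orthogonal, so those maps are in general isometric only in the limit and need a similar correction.
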